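\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\Sspace}{\mathbb{S}}
\newcommand{\Zspace}{\mathbb{Z}}
\newcommand{\In}[1]{\mathrm{In}(#1)}
\newcommand{\On}[1]{\mathrm{On}(#1)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scalprod}[2]{\langle #1,#2\rangle}
\newcommand{\ee}{\varepsilon}

\title{Short Proofs for Brillouin Zones of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-th Brillouin zone} of the origin in a lattice collects the points of space that have the origin as a $k$-th nearest lattice point.
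Edelsbrunner, Garber, Ghafari, Heiss, Saghafian, and Wintraecken proved that this zone is stable under perturbations, that for $\Zspace^2$ and $k\geq 2$ it has between $\Omega(k^{1-\ee})$ and $6k-6$ chambers, and that for $\Zspace^d$ its chambers have diameter $O(k^{(-1+1/2^{d-1})/d})$.
We give short and elementary proofs of all three theorems.
The same arguments yield an explicit Lipschitz constant, show that $6k-6$ is attained by every planar lattice without four cocircular points, and extend the bound on the diameter to all lattices.
\end{abstract}

\section{Introduction}
\label{sec:1}

Brillouin zones come from the theory of electrons in crystals \cite{Bri30}.
To construct them for a locally finite set, $A\subseteq\Rspace^d$, with $0\in A$, we cut space along the bisectors of $0$ and the other points of $A$.
The pieces are the \emph{chambers}, and those that lie beyond exactly $k-1$ bisectors, as seen from $0$, belong to the \emph{$k$-th zone}.
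For a lattice, Bieberbach \cite{Bie39} showed that all zones have equal volume, and Jones \cite{Jon84} estimated their distance from $0$.
Edelsbrunner, Garber, Ghafari, Heiss, Saghafian, and Wintraecken \cite{EGGHSW24} studied the finer structure of the zones.
Their paper has three principal results, Theorems 4.3, 5.2, and 6.3, and we reprove each at full strength.
\begin{itemize}
\item \emph{Stability under perturbations.}
The original proof follows the crossings of a half-line with the bisectors, and most of its effort goes into keeping the relevant bisectors uniformly far from parallel to the half-line.
We pass to reciprocal distances, for which parallel bisectors need no special treatment.
\item \emph{The number of chambers in the plane.}
The original proof of the upper bound relies on the face numbers of order-$k$ Voronoi tessellations \cite{BCES21,Lee82}, followed by the Euler formula, a reduction to general position, and a limit over growing disks.
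We use none of these. We rotate a circle about $0$ and read both the upper and the lower bound off one monotone counter.
\item \emph{The diameter of a chamber.}
The original proof slices spheres in $\Rspace^{d+1}$ to find integer points near the poles, and then fits one of these points into a cone.
We take the lexicographically largest integer point in one orthant of a ball, and all estimates come from the inequality that expresses its maximality.
\end{itemize}
The only result we use without proof is the classical bound on the number of ways to write an integer as a sum of two squares.
As in \cite{EGGHSW24}, it is needed only for the lower bound on the number of chambers.

Several ingredients are borrowed.
Inversion is used in \cite[Section 5.2]{EGGHSW24} to relate chambers to $k$-sets.
Also from that paper are the stability of the $k$-th entry in a sorted list, the volume argument in Section~\ref{sec:2.3}, and the plan for the lower bound, including its estimate for integer points on a circle.
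Our counter is a version of Lov\'asz's lemma on $k$-sets \cite{ELSS73,Lov71} that allows for degenerate position.
Its closest relative is the local covering theorem of Edelsbrunner, Garber, and Saghafian \cite{EGS24}, who connect that lemma, by inversion, to spheres that enclose a given number of points of a generic set.
The step we add is to average over lattice translations.
For the related problem of counting digital disks with $k$ points, a linear bound is due to Huxley and \v{Z}uni\'{c} \cite{HuZu07}.
Finally, choosing one coordinate after the other, each as large as possible, is the greedy method behind the bound of Bambah and Chowla on gaps between sums of two squares \cite{BaCh47}, and it also underlies the slicing in \cite[Lemma 6.1]{EGGHSW24}.
Here the step we add is the restriction to an orthant, which removes the poles and cones.

\smallskip\noindent
\emph{Outline.}
Section~\ref{sec:2} fixes the notation.
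Sections~\ref{sec:3}, \ref{sec:4}, and \ref{sec:5} are independent of each other and treat the stability, the number of chambers, and their size.
Section~\ref{sec:6} lists two questions.

\section{Geometric Background}
\label{sec:2}

Throughout, $A\subseteq\Rspace^d$ contains $0$, is \emph{locally finite} (has finitely many points in each ball), and is \emph{coarsely dense} (has infinitely many points in each half-space).
Examples are Delone sets that contain $0$ and, in particular, lattices, which always have full rank in this paper.

\subsection{Zones and Chambers}
\label{sec:2.1}

For $x\in\Rspace^d$, we record the points inside and on the sphere that is centered at $x$ and passes through $0$:
\[
  \In{x}=\{a\in A \mid \norm{x-a}<\norm{x}\},\qquad
  \On{x}=\{a\in A \mid \norm{x-a}=\norm{x}\}.
\]
\begin{definition}[Zones and Domains]
For $k\geq 1$, the \emph{$k$-th Brillouin zone} of $0$ is the set of points $x$ with $\#\In{x}<k\leq\#\In{x}+\#\On{x}$.
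The \emph{$k$-th domain} is the union of the first $k$ zones, which is the set of points $x$ with $\#\In{x}<k$.
\end{definition}
A point $x$ avoids all bisectors iff $\On{x}=\{0\}$, and the \emph{chambers} are the components of the set of such points.
They are open and convex; taking closures changes neither their number nor their size.
Two such points, $x$ and $y$, share a chamber iff no bisector separates them, which means $\In{x}=\In{y}$.
We call this set the \emph{label} of the chamber.
The chambers of the $k$-th zone are those whose labels have size $k-1$.

\subsection{Heights}
\label{sec:2.2}

Write $a^*=a/\norm{a}^2$ for the inverse of $a\in A\setminus\{0\}$, and call $\scalprod{u}{a^*}$ the \emph{height} of $a$ in direction $u\in\Sspace^{d-1}$.
For $\lambda>0$, we have
\begin{equation}
  \norm{\lambda u-a}^2-\lambda^2=\norm{a}^2\,\bigl(1-2\lambda\scalprod{u}{a^*}\bigr).
  \label{eqn:height}
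\end{equation}
Hence, $a\in\In{\lambda u}$ iff its height exceeds $1/(2\lambda)$, and $a\in\On{\lambda u}$ iff its height equals $1/(2\lambda)$.
Infinitely many heights are positive, but only finitely many exceed any given positive number, so we can sort the positive heights, with repetitions, as $t_1(u)\geq t_2(u)\geq\ldots>0$.

If every height changes by at most $\delta$, then so does $t_k$.
Indeed, the $k$ highest points still have height at least $t_k-\delta$, and the same argument applies to the reverse change.
Since the $a^*$ are bounded, it follows that $t_k$ is continuous in $u$.
By \eqref{eqn:height}, the point $\lambda u$ lies in the $k$-th domain iff $\lambda$ is at most
\begin{equation}
  \alpha_k(u)=\frac{1}{2t_k(u)}.
  \label{eqn:alpha}
\end{equation}
So $\alpha_k$ is continuous and bounded, and $\alpha_k(u)u$ is the unique boundary point of the $k$-th domain in direction $u$.
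This point belongs to the $k$-th zone.

\subsection{Distance from the Origin}
\label{sec:2.3}

Let $\nu_d$ be the volume of the unit ball in $\Rspace^d$, so that $\varrho_k=\sqrt[d]{k/\nu_d}$ is the radius of a ball of volume $k$.
\begin{lemma}[Distance]
\label{lem:distance}
If $x$ lies in the $k$-th Brillouin zone of $0\in\Zspace^d$, then $\varrho_k-\sqrt{d}/2\leq\norm{x}\leq\varrho_k+\sqrt{d}/2$.
\end{lemma}
\begin{proof}
Tile space with unit cubes centered at the integer points.
The fewer than $k$ cubes centered in $\In{x}$ cover all points at distance less than $\norm{x}-\sqrt{d}/2$ from $x$.
The at least $k$ cubes centered in $\In{x}\cup\On{x}$ stay within distance $\norm{x}+\sqrt{d}/2$ from $x$.
Comparing volumes gives the two inequalities.
\end{proof}

\section{Stability}
\label{sec:3}

A \emph{perturbation} is an injective map $\varphi\colon A\to\Rspace^d$ with $\varphi(0)=0$, and its \emph{magnitude} is the supremum of $\norm{\varphi(a)-a}$.
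If the magnitude is finite, then $\varphi(A)$ is again locally finite and coarsely dense, and we write $\beta_k$ for its function \eqref{eqn:alpha}.
We scale $A$ so that $\norm{a}\geq 1$ for all $a\neq 0$, which is already the case for $\Zspace^d$.

\begin{theorem}[Lipschitz Stability]
\label{thm:stability}
Let $k\geq 1$ and $M=\max_u\alpha_k(u)$.
For every perturbation of magnitude $\tau\leq 1/(8M)$ and every $u\in\Sspace^{d-1}$, we have $|\beta_k(u)-\alpha_k(u)|\leq 8M^2\tau$.
\end{theorem}
\begin{proof}
No point of $A$ has height above $1$, so $M\geq\frac12$ and $\tau\leq\frac14$.
For $a\neq 0$ and $p=\varphi(a)$, we thus have $\norm{p}\geq\frac12$ and
\[
  \norm{p^*-a^*}=\frac{\norm{p-a}}{\norm{p}\,\norm{a}}\leq 2\tau,
\]
in which the identity is checked by squaring both sides.
So every height changes by at most $2\tau$, and so does $t_k(u)$.
By \eqref{eqn:alpha}, $|1/\beta_k(u)-1/\alpha_k(u)|\leq 4\tau\leq 1/(2M)$.
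This implies $\beta_k(u)\leq 2M$, and therefore $|\beta_k(u)-\alpha_k(u)|\leq 4\tau\,\alpha_k(u)\beta_k(u)\leq 8M^2\tau$.
\end{proof}

Taking $\tau$ small gives \cite[Theorem 4.3]{EGGHSW24} together with its extension to Delone sets.
For $\Zspace^d$, the constant is explicit because $M\leq\varrho_k+\sqrt{d}/2$ by Lemma~\ref{lem:distance}.

\section{Number of Chambers}
\label{sec:4}

In this section, $A$ is a lattice in $\Rspace^2$, and $k\geq 2$.

\subsection{A Monotone Counter}
\label{sec:4.1}

Call a direction $u$ \emph{critical} if $t_{k-1}(u)=t_k(u)$.
For every other direction, the set $S(u)$ of the $k-1$ highest points is well defined and locally constant.
By \eqref{eqn:height}, $\lambda u$ lies in a chamber of the $k$-th zone iff $t_{k-1}(u)>1/(2\lambda)>t_k(u)$, in which case $\In{\lambda u}=S(u)$.
Hence, \emph{the sets $S(u)$ are precisely the labels of the chambers in the $k$-th zone.}

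Consider a circle through $0$ that has $i$ lattice points inside and $n$ lattice points on it, including $0$.
We call the circle \emph{critical} if
\begin{equation}
  i\leq k-2 \quad\text{and}\quad i+n\geq k+1,
  \label{eqn:critical}
\end{equation}
which forces $n\geq 3$.
If its center is $\lambda u$, then \eqref{eqn:critical} says that $t_{k-1}(u)=t_k(u)=1/(2\lambda)$, so the critical circles are in bijection with the critical directions.
There are finitely many, since each is determined by three of its lattice points, and their radii, $\alpha_k(u)$, are bounded.

Rotate the lattice so that $0$ is its only point on the horizontal axis and neither vertical direction is critical.
Color the points above this axis \emph{red} and those below \emph{blue}, and call a critical circle \emph{mixed} if it passes through points of both colors.
Our counter is the number, $r(u)$, of red points in $S(u)$.

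\begin{lemma}[Counter]
\label{lem:counter}
As $u$ turns counterclockwise from $(0,-1)$ to $(0,1)$, the counter goes from $0$ to $k-1$.
It changes only at the directions of mixed circles, and at a mixed circle with $n$ lattice points, it increases by at least $1$ and at most $n-2$.
\end{lemma}
\begin{proof}
The points of $S(u)$ have positive height, so they are all blue at the start and all red at the end.
Let $u$ be a critical direction in between, and let $i$ and $n$ be the two counts for its circle.
The non-zero lattice points on the circle lie in the half-plane $\scalprod{u}{\cdot}>0$, and we list them as $a_1,a_2,\ldots,a_{n-1}$, counterclockwise as seen from $0$.
This half-plane contains the positive and not the negative horizontal half-axis, so all blue points in the list precede all red ones.

The inverses of the $a_j$ lie in this order on a line normal to $u$.
Their heights therefore decrease along the list for directions just before $u$, and they increase along the list for directions just after $u$.
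In both cases, the $i$ enclosed points are higher than the $a_j$, and all other points are lower.
Set $s=k-1-i$, and note that $1\leq s\leq n-2$ by \eqref{eqn:critical}.
As we pass $u$, the set $S$ thus trades the first $s$ points of the list for the last $s$.
If the list has one color, the counter does not change.
If it has both, the last $s$ points include more red ones than the first $s$, because $0<s<n-1$, and the gain is at most $s$.
\end{proof}

\subsection{Upper and Lower Bounds}
\label{sec:4.2}

\begin{theorem}[\#Chambers for Planar Lattices]
\label{thm:chambers}
For $k\geq 2$, the $k$-th Brillouin zone of $0$ in a lattice in $\Rspace^2$ has at most $6k-6$ chambers.
For $\Zspace^2$ and every $\ee>0$, it has $\Omega(k^{1-\ee})$ chambers.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:counter}, at most $k-1$ mixed circles have their centers in the right half-plane.
Since $A=-A$, there are at most $2k-2$ mixed circles altogether.
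Now group the critical circles into classes of lattice translates.
Translation preserves \eqref{eqn:critical}, so the class of a circle $C$ with $n$ lattice points consists of the $n$ distinct circles $C-p$ with $p\in C\cap A$.
No two of these points $p$ lie on a horizontal line, and $C-p$ is mixed unless $p$ is the topmost or the bottommost among them.
Thus $n-2\geq n/3$ circles of the class are mixed, and there are at most $3(2k-2)$ critical circles.
Their directions cut $\Sspace^1$ into at most $6k-6$ arcs, on each of which $S(u)$ is constant.
This proves the upper bound.

\smallskip
For the lower bound, we use that a positive integer $N$ has $O(N^\delta)$ representations as a sum of two squares, for every $\delta>0$ \cite[Section 18.7]{HaWr08}.
Take a critical circle of $\Zspace^2$, with center $x$ and radius $R$, and three integer points $0,a,b$ on it.
Then $2\scalprod{a}{x}=\norm{a}^2$ and $2\scalprod{b}{x}=\norm{b}^2$, so $qx\in\Zspace^2$ for the positive integer $q=2|\det(a,b)|\leq 8R^2$.
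The map $p\mapsto q(p-x)$ sends the $n$ integer points on the circle to distinct integer vectors of squared length $N=q^2R^2\leq 64R^6$.
By Lemma~\ref{lem:distance}, $N=O(k^3)$, so $n=O(k^\ee)$.
The counter thus climbs from $0$ to $k-1$ in steps of size $O(k^\ee)$.
It takes $\Omega(k^{1-\ee})$ different values, and different values come from different labels.
\end{proof}

This is \cite[Theorem 5.2]{EGGHSW24}, with the upper bound for all planar lattices.
The argument also shows that this bound cannot be improved.

\begin{corollary}[Exact Count]
If no four points of a lattice in $\Rspace^2$ are cocircular, then its $k$-th Brillouin zone has exactly $6k-6$ chambers, for every $k\geq 2$.
\end{corollary}
\begin{proof}
Every critical circle has $n=3$, so the counter moves in steps of size $1$.
We get exactly $2k-2$ mixed circles, and thus $6k-6$ critical circles and as many arcs.
The directions of the points in a chamber form a connected set of non-critical directions, so different arcs belong to different chambers.
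\end{proof}

Such lattices exist.
Take a basis whose Gram matrix has three rationally independent entries; the same is then true for any two linearly independent lattice points, $a$ and $b$.
A lattice point $\xi a+\zeta b$ has rational coefficients, and it lies on the circle through $0,a,b$ iff $\norm{\xi a+\zeta b}^2=\xi\norm{a}^2+\zeta\norm{b}^2$.
This forces $\xi^2=\xi$, $\zeta^2=\zeta$, and $\xi\zeta=0$, so the point is $0$, $a$, or $b$.

\section{Size of a Chamber}
\label{sec:5}

In this section, $d\geq 2$ is fixed and $\eta=1/2^{d-1}$.
We call a vector \emph{non-negative} if all its coordinates are.

\subsection{Integer Lattices}
\label{sec:5.1}

\begin{theorem}[Diameter for Integer Lattices]
\label{thm:size}
For $k\geq\nu_d(3\sqrt{d})^d$, every chamber in the $k$-th Brillouin zone of $0\in\Zspace^d$ has diameter at most $4d\sqrt{d}\cdot\varrho_k^{\eta-1}$.
\end{theorem}
\begin{proof}
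Let $x$ and $y$ lie in one such chamber, with $\norm{y}\leq\norm{x}=R$, and set $v=x-y$.
After reflecting and permuting the coordinates, we may assume $v_1\geq v_2\geq\ldots\geq v_d\geq 0$.
We have $\varrho_k\geq 3\sqrt{d}$, so Lemma~\ref{lem:distance} gives $R\geq\varrho_k-\sqrt{d}/2>\sqrt{d}$.
Hence, $\Zspace^d-x$ contains non-negative vectors of length at most $R$, and we let $z=a-x$ be the lexicographically largest among them.
Since $a\in\In{x}\cup\{0\}=\In{y}\cup\{0\}$, the vector $z+v=a-y$ has length at most $\norm{y}\leq R$.
Both $z$ and $v$ are non-negative, so
\begin{equation}
  2z_1v_1\leq\norm{z+v}^2-\norm{z}^2\leq R^2-\norm{z}^2 .
  \label{eqn:slack}
\end{equation}
It remains to show that $z_1$ is large and the right-hand side is small.
If we add $1$ to $z_i$ and replace the later coordinates by their fractional parts, we get a lexicographically larger non-negative vector in $\Zspace^d-x$.
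Its length exceeds $R$, which implies
\begin{equation}
  R^2-(z_1^2+\ldots+z_i^2)<2z_i+d \qquad\text{for } 1\leq i\leq d.
  \label{eqn:maximal}
\end{equation}
For $i=1$, this gives $z_1>R-\sqrt{d}\geq\varrho_k/2\geq 1$.
For $i<d$, it gives $z_{i+1}^2<2z_i+d$, and we deduce
\[
  2z_i+d\leq 4d\,z_1^{1/2^{i-1}} \qquad\text{for } 1\leq i\leq d.
\]
Indeed, this is clear for $i=1$, and if it holds for $i$, then $2z_{i+1}+d\leq(4\sqrt{d}+d)\,z_1^{1/2^{i}}$, in which $4\sqrt{d}+d\leq 4d$ because $d\geq 2$.
The case $i=d$, together with \eqref{eqn:slack} and \eqref{eqn:maximal}, yields $2z_1v_1<4d\,z_1^{\eta}$.
Therefore,
\[
  \norm{x-y}\leq\sqrt{d}\,v_1<2d\sqrt{d}\,z_1^{\eta-1}\leq 4d\sqrt{d}\,\varrho_k^{\eta-1}. \qedhere
\]
\end{proof}

To compare constants, note that the unit ball contains a cube with edges of length $1/\sqrt{d}$, so $\nu_d^{-\eta/d}\leq d^{1/2^d}\leq 2$.
Our bound is thus at most
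\[
  8d\sqrt{d}\cdot\nu_d^{1/d}\cdot k^{(-1+1/2^{d-1})/d}.
\]
In \cite[Theorem 6.3]{EGGHSW24}, this bound is stated with $18$ in place of $8$, and for $k\geq\nu_d(18d\sqrt{d})^d$.
The finitely many zones not covered by Theorem~\ref{thm:size} are bounded.
So for all $k$, the chambers have diameter $O(k^{(\eta-1)/d})$ and hence volume $O(k^{\eta-1})$, which tends to zero.

\subsection{General Lattices}
\label{sec:5.2}

In \cite[Section 6.1]{EGGHSW24}, the bound on the diameter is expected to hold for all lattices.
A suitable choice of coordinates confirms this.

\begin{theorem}[Diameter for Lattices]
\label{thm:size_general}
For every fixed lattice $\Lambda\subseteq\Rspace^d$, the chambers in the $k$-th Brillouin zone of $0$ have diameter $O(k^{(\eta-1)/d})$.
\end{theorem}
\begin{proof}
Scale $\Lambda$ so that it has a basis $b_1,b_2,\ldots,b_d$ of vectors of length at most $1$.
Let $x$ and $y$ lie in one chamber, with $\norm{y}\leq\norm{x}=R$ and $v=x-y$.
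We may assume that $k$ is large, and the proof of Lemma~\ref{lem:distance}, with parallelepipeds in place of cubes, gives $R=\Theta(k^{1/d})$.
Let $w_i$ be a unit vector orthogonal to all basis vectors other than $b_i$.
The $w_i$ span $\Rspace^d$, so $\max_i|\scalprod{v}{w_i}|\geq\gamma\norm{v}$ for a constant $\gamma>0$ that depends only on the basis.
Renumber so that the maximum is attained at $i=1$.

Applying the Gram--Schmidt process to $b_d,\ldots,b_2,b_1$, we get orthonormal coordinates in which the first $i-1$ coordinates of $b_i$ vanish.
In particular, the first axis is parallel to $w_1$.
Direct the axes so that $v$ is non-negative, and choose the sign of each $b_i$ so that its $i$-th coordinate lies in $(0,1]$.
By adding integer multiples of $b_j,\ldots,b_d$ to a vector, in this order, we can bring its coordinates $j,\ldots,d$ into $[0,1)$ without changing the earlier ones.
Doing this to $-x$, with $j=1$, shows that $\Lambda-x$ contains a non-negative vector of length at most $R$, so we can define $z$ as before.
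Doing it to $z+b_i$, with $j=i+1$, proves \eqref{eqn:maximal}.
Since \eqref{eqn:slack} is unchanged, we again get $z_1>R-\sqrt{d}$ and $v_1<2d\,z_1^{\eta-1}$.
The claim follows from $\norm{v}\leq v_1/\gamma$.
\end{proof}

\section{Discussion}
\label{sec:6}

The stability of the zones requires no lattice structure, the bound $6k-6$ requires only symmetry, and the bound on the diameter requires only a triangular basis.
Two questions raised in \cite{EGGHSW24} are not settled by our arguments, but they can be phrased in their terms.
\begin{itemize}
\item[1] Does the $k$-th zone of $\Zspace^2$ have $\Omega(k)$ chambers?
It would suffice to show that the counter makes a constant fraction of its climb at circles with a bounded number of integer points.
\item[2] Is the exponent in Theorem~\ref{thm:size} the best possible?
The proof applies \eqref{eqn:slack} to a single integer point, while a similar constraint holds for every point in the label of the chamber.
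\end{itemize}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BaCh47}
{\sc R.P.\ Bambah and S.\ Chowla.}
On numbers which can be expressed as a sum of two squares.
\emph{Proc.\ Nat.\ Inst.\ Sci.\ India} {\bf 13} (1947), 101--103.

\bibitem{Bie39}
{\sc L.\ Bieberbach.}
\"{U}ber die Inhaltsgleichheit der Brillouinschen Zonen.
\emph{Monatsh.\ Math.\ Phys.} {\bf 48} (1939), 509--515.

\bibitem{BCES21}
{\sc R.\ Biswas, S.\ Cultrera di Montesano, H.\ Edelsbrunner and M.\ Saghafian.}
Counting cells of order-$k$ Voronoi tessellations in $\Rspace^3$ with Morse theory.
\emph{In} ``Proc.\ 37th Ann.\ Sympos.\ Comput.\ Geom., 2021'', 16:1--16:15.

\bibitem{Bri30}
{\sc L.\ Brillouin.}
Les \'{e}lectrons libres dans les m\'{e}taux et le r\^{o}le des r\'{e}flexions de Bragg.
\emph{J.\ Phys.\ Radium} {\bf 1} (1930), 377--400.

\bibitem{EGGHSW24}
{\sc H.\ Edelsbrunner, A.\ Garber, M.\ Ghafari, T.\ Heiss, M.\ Saghafian and M.\ Wintraecken.}
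Brillouin zones of integer lattices and their perturbations.
\emph{SIAM J.\ Discrete Math.} {\bf 38} (2024), 1784--1807; \texttt{arXiv:2204.01077}.

\bibitem{EGS24}
{\sc H.\ Edelsbrunner, A.\ Garber and M.\ Saghafian.}
On spheres with $k$ points inside.
\texttt{arXiv:2410.21204}, 2024.

\bibitem{ELSS73}
{\sc P.\ Erd\H{o}s, L.\ Lov\'{a}sz, A.\ Simmons and E.G.\ Straus.}
Dissection graphs of planar point sets.
\emph{In} ``A Survey of Combinatorial Theory'', North-Holland, Amsterdam, 1973, 139--149.

\bibitem{HaWr08}
{\sc G.H.\ Hardy and E.M.\ Wright.}
\emph{An Introduction to the Theory of Numbers.}
Sixth edition, Oxford Univ.\ Press, Oxford, England, 2008.

\bibitem{HuZu07}
{\sc M.N.\ Huxley and J.\ \v{Z}uni\'{c}.}
The number of $N$-point digital discs.
\emph{IEEE Trans.\ Pattern Anal.\ Mach.\ Intell.} {\bf 29} (2007), 159--161.

\bibitem{Jon84}
{\sc G.A.\ Jones.}
Geometric and asymptotic properties of Brillouin zones in lattices.
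\emph{Bull.\ London Math.\ Soc.} {\bf 16} (1984), 241--263.

\bibitem{Lee82}
{\sc D.-T.\ Lee.}
On $k$-nearest neighbor Voronoi diagrams in the plane.
\emph{IEEE Trans.\ Comput.} {\bf 31} (1982), 478--487.

\bibitem{Lov71}
{\sc L.\ Lov\'{a}sz.}
On the number of halving lines.
\emph{Ann.\ Univ.\ Sci.\ Budapest.\ E\"{o}tv\"{o}s Sect.\ Math.} {\bf 14} (1971), 107--108.

\end{thebibliography}

\end{document}
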